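\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of spreading with two speeds]
{A short proof of two-speed spreading and mass segregation for a
competition system with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification.} 35K51, 35R35, 92B05.}
\thanks{{\em Key words and phrases: free boundary, Lotka--Volterra competition,
semi-wave, spreading speed.}}

\begin{abstract}
Du and Wu proved that, in a radially symmetric Lotka--Volterra system with two free
boundaries, a weak competitor can escape from a strong one: the two species spread at
different speeds and their masses separate. We give a short proof of this theorem in
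every dimension, under initial conditions that include theirs. One explicit formula in
the two unperturbed semi-waves bounds the solution from either side, according to the
sign of a small parameter. It also locates both fronts up to an error $O(\log t)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two competing species in $\R^N$ $(N\ge1)$, each of which advances
through a free boundary of its own. Their radially symmetric densities $u(r,t)$ and
$v(r,t)$, $r=|x|$, solve
\[
{\bf (P)}\qquad
\begin{cases}
u_t=d\Delta u+\gamma u(1-u-kv), & 0<r<s_1(t),\ t>0,\\
v_t=\Delta v+v(1-v-hu), & 0<r<s_2(t),\ t>0,\\
u_r(0,t)=v_r(0,t)=0, & t>0,\\
u=0 \text{ for } r\ge s_1(t),\quad v=0 \text{ for } r\ge s_2(t), & t>0,\\
s_1'=-\mu_1u_r(s_1(t),t),\quad s_2'=-\mu_2v_r(s_2(t),t), & t>0,\\
(u,v,s_1,s_2)|_{t=0}=(u_0,v_0,s_1^0,s_2^0).
\end{cases}
\]
Here $d,\gamma,h,k,\mu_1,\mu_2$ are positive constants; together with $N$ we call them
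the parameters. The initial data are always taken to satisfy
\begin{equation}\label{ic}
\begin{cases}
s_1^0,s_2^0>0,\quad u_0\in C^2([0,s_1^0]),\quad v_0\in C^2([0,s_2^0]),\quad
u_0'(0)=v_0'(0)=0,\\
u_0>0 \text{ on } [0,s_1^0),\quad u_0=0 \text{ on } [s_1^0,\infty),\\
v_0>0 \text{ on } [0,s_2^0),\quad v_0=0 \text{ on } [s_2^0,\infty).
\end{cases}
\end{equation}
The problem is well posed \cite{GW}, \cite[Appendix]{DW}: it has a unique global
solution, which is continuous for $t\ge0$ and classical up to the free boundaries for
$t>0$. Each density is positive behind its front, and $s_1',s_2'>0$ for $t>0$.
Comparison with the logistic ODE gives
\begin{equation}\label{ode}
\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le1,\qquad
\limsup_{t\to\infty}\|v(\cdot,t)\|_\infty\le1.
\end{equation}
We work in the weak-strong case
\begin{equation}\label{hk}
0<k<1<h,
\end{equation}
in which $u$ is the stronger competitor.

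For $N=1$, Guo and Wu \cite{GW} found that $v$ may nevertheless survive by running ahead
of $u$, and they asked for the spreading speeds. Du and Wu \cite{DW} determined them in
every dimension. The speeds are defined by two semi-waves. The first describes $u$
invading a region occupied by $v$.

\smallskip\noindent
{\bf Theorem A.} (Du, Wang and Zhou \cite[Theorem 1.3]{DWZ})
{\it Assume \eqref{hk}. There is a unique $c=c^*_{\mu_1}>0$ for which the problem
\begin{equation}\label{UV}
\begin{cases}
dU''+cU'+\gamma U(1-U-kV)=0 & \text{in } (-\infty,0),\\
V''+cV'+V(1-V-hU)=0 & \text{in } \R,\\
U(-\infty)=1,\quad U'<0 \text{ on } (-\infty,0],\quad U=0 \text{ on } [0,\infty),\\
V(-\infty)=0,\quad V(+\infty)=1,\quad V'>0 \text{ on } \R,\\
-\mu_1U'(0)=c
\end{cases}
\end{equation}
has a solution $U\in C(\R)\cap C^2((-\infty,0])$, $V\in C^2(\R)$. Derivatives of $U$ at
$0$ are taken from the left.}

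\smallskip
The second describes $v$ invading an empty region.

\smallskip\noindent
{\bf Theorem B.} (Bunting, Du and Krakowski \cite[Proposition 2.1]{BDK})
{\it There is a unique $s=s^*_{\mu_2}\in(0,2)$ for which the problem
\begin{equation}\label{q}
\begin{cases}
q''+sq'+q(1-q)=0,\quad q'<0 \quad\text{on } (-\infty,0],\\
q(-\infty)=1,\quad q(0)=0,\quad -\mu_2q'(0)=s
\end{cases}
\end{equation}
has a solution.}

\smallskip
We set $q=0$ on $(0,\infty)$. We quote one more result, which combines the spreading
criterion and the comparison principle for a single species. Let $R^*$ be the radius of
the ball in $\R^N$ on which the first Dirichlet eigenvalue of $-\Delta$ equals $1$.

\smallskip\noindent
{\bf Theorem C.} (Du and Lin \cite{DL} for $N=1$; Du and Guo \cite[Section 2]{DG})
{\it Let $m>0$. Suppose that, for $t\ge t_1$, a $C^1$ function $b(t)$ and a radial
function $w$, positive for $r<b(t)$ and $C^{2,1}$ for $r\le b(t)$, satisfy
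\[
w_t-d\Delta w\ge\gamma w(m-w)\ \text{ for } r<b(t),\qquad
w=0,\ \ b'=-\mu_1w_r\ \text{ at } r=b(t).
\]
If $b(t_1)>R^*\sqrt{d/(\gamma m)}$, then $b(t)\to\infty$ and
$\liminf_{t\to\infty}w\ge m$ locally uniformly.}

\smallskip
We prove the theorem of Du and Wu in the following form.

\begin{thm}\label{thm1}
Assume \eqref{hk} and
\begin{equation}\label{cs}
c^*_{\mu_1}<s^*_{\mu_2}.
\end{equation}
There are constants $\eta\in(0,1)$ and $L,\Lambda>0$, depending only on the parameters,
with the following property. Suppose that
\begin{itemize}
\item[\bf(I1)] $u_0\le1+\eta$, and $v_0\ge1-\eta$ on $[x_0,x_0+L]$ for some $x_0\ge s_1^0$;
\item[\bf(I2)] $s_1^0\ge R^*\sqrt{d/[\gamma(1-k)]}$.
\end{itemize}
Then the solution of {\bf(P)} satisfies
\begin{equation}\label{fronts}
|s_1(t)-c^*_{\mu_1}t|\le\Lambda\log t,\qquad |s_2(t)-s^*_{\mu_2}t|\le\Lambda\log t
\end{equation}
for all large $t$, and, as $t\to\infty$,
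\begin{align}
(u,v)&\to(1,0)&&\text{uniformly for } 0\le r\le c^*_{\mu_1}t-\Lambda\log t,\label{inner}\\
v&\to1&&\text{uniformly for } c^*_{\mu_1}t+\Lambda\log t\le r\le
s^*_{\mu_2}t-\Lambda\log t.\label{outer}
\end{align}
\end{thm}

Data satisfying {\bf(I1)} and {\bf(I2)} clearly exist, so this contains
\cite[Theorem 1]{DW}. It also contains the two more explicit versions in that paper,
namely its Corollary 1 and its Theorem 3.

\begin{cor}\label{cor1}
Assume \eqref{hk}, \eqref{cs}, {\bf(I2)}, and one of the following:
\begin{itemize}
\item[(a)] $u_0\le1$, and $v_0\ge1$ on $[x_0,x_0+\ell]$, where
$x_0,\ell\ge C_0:=\max\{s_1^0,L\}$;
\item[(b)] condition {\bf(B1)} of \cite{DW}, recalled in Section 3.2, with its small
constant $\varepsilon_0$ chosen sufficiently small in terms of the parameters.
\end{itemize}
Then $s_1(t)/t\to c^*_{\mu_1}$ and $s_2(t)/t\to s^*_{\mu_2}$. Moreover, for every small
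$\epsilon>0$, $(u,v)\to(1,0)$ uniformly on $[0,(c^*_{\mu_1}-\epsilon)t]$, and $v\to1$
uniformly on $[(c^*_{\mu_1}+\epsilon)t,(s^*_{\mu_2}-\epsilon)t]$.
\end{cor}

\begin{rk}{\rm
Conversely, by \eqref{ode}, a solution with the behavior described in
Corollary~\ref{cor1} satisfies {\bf(I1)} and {\bf(I2)} at every large time. Up to a shift
in time, Theorem~\ref{thm1} therefore covers all such solutions.}
\end{rk}

The proof in \cite{DW} perturbs the system \eqref{UV}, corrects both tails of the
perturbed wave, and glues the result to a piece of another trajectory. A compactness
argument in moving frames then allows the comparison to be restarted with a smaller
perturbation. The opposite bound for $u$ comes from the spreading speed theorem of
\cite{DWZ} and an estimate inside its proof, and a further compactness argument shows
that $v$ disappears behind the front of $u$. We replace these steps by one computation.
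Apart from a smoothing at $r=0$, our comparison functions are
\[
(1+\delta)\,U(r-l_1),\qquad \big(V(r-l_1)-\delta\big)\,q(r-l_2),
\]
where $l_1'=c^*_{\mu_1}+K\delta$ and $l_2'=s^*_{\mu_2}-K\delta$. They bound the solution
from one side when $\delta>0$ and from the other when $\delta<0$. We let
$\delta=\delta(t)$ tend to $0$, so one comparison on each side gives all the conclusions.
The spreading speed theorem of \cite{DWZ} is not used.

The ingredients have clear precedents. Paying for a decaying change in the height of a
front by a change in its speed is the method of Fife and McLeod \cite{FM}, who also
superposed two diverging fronts. It was adapted to scalar Stefan problems by Du,
Matsuzawa and Zhou \cite{DMZ1,DMZ2}, with algebraically decaying corrections in the
radial case, and to the Cauchy problem for competition systems in \cite{PWZ,WXZ}. The
idea of bounding $v$ from below by a function that resembles $V$ at the rear and $q$ at
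the front is that of \cite{DW}. Our contribution is to check that the plain product
above does this, and that it works for both signs of $\delta$.

Further work on {\bf(P)} includes Wang's simplification of the results of \cite{GW} in
\cite{W}, the one-dimensional spreading results of Liu, Huang and Wang \cite{LHW}, the
numerical study \cite{KLSD}, and the classification of long-time behaviors by Du and Wu
\cite{DW2}. We have not had access to the full texts of \cite{LHW,DW2}, and we claim no
priority for the refinements in the statement of Theorem~\ref{thm1}.

Section 2 contains the proof of Theorem~\ref{thm1}. Section 3 is an appendix, in which we
check the standard decay of the semi-waves and deduce Corollary~\ref{cor1}.

\section{Proof of Theorem \ref{thm1}}

Write $c_1=c^*_{\mu_1}$ and $c_2=s^*_{\mu_2}$, and let $U,V,q$ be given by Theorems A and
B. The letter $C$ denotes constants that depend only on the parameters. The profiles
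approach their limits exponentially (see Section 3.1). We need only the weaker bounds
\begin{equation}\label{decay}
\begin{aligned}
|U'|+|U''|+|q'|+|q''|+(1-q)&\le C/(1+|y|) &&\text{for } y\le0,\\
|V'|+|V''|&\le C/(1+|y|) &&\text{for } y\in\R,\\
1-V&\le C/(1+y) &&\text{for } y\ge0.
\end{aligned}
\end{equation}

We first choose $K$. From now on $U,V$ are evaluated at $\xi$, and $q$ at $\zeta$. Put
\begin{align*}
A(\xi)&:=K|U'|+\gamma U(U-k),\\
B(\xi,\zeta)&:=K\big(V'q+|q'|\big)+q\big[(2V-1)q+hU(1-V)\big].
\end{align*}
These functions extend continuously to the compact sets $[-\infty,0]$ and
$[-\infty,\infty]\times[-\infty,0]$, respectively, and the coefficients of $K$ are
nonnegative. In $A$ this coefficient vanishes only at $\xi=-\infty$, where
$A=\gamma(1-k)>0$. In $B$ it vanishes only at $(\xi,\zeta)=(+\infty,-\infty)$, where
$B=1$, and at $(-\infty,-\infty)$, where $B=h-1>0$. Thus the open sets $\{A>0\}$ and
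$\{B>0\}$ increase with $K$ and exhaust the two compact sets. So we can fix $K>c_2$ and
$\kappa>0$ such that
\begin{equation}\label{AB}
A\ge\kappa,\qquad B\ge\kappa.
\end{equation}

Next we define the comparison functions. Fix a smooth nondecreasing function $\rho(r)$
with $\rho=1$ near $r=0$ and $\rho(r)=r$ for $r\ge2$. Given a sign $\sigma=\pm1$, a number
$\theta\in(0,1/2)$, and initial positions with
\begin{equation}\label{pos}
l_1(0)\ge\theta^{-2},\qquad l_2(0)-l_1(0)\ge\theta^{-2},
\end{equation}
define $\delta,l_1,l_2$ for $t\ge0$ by
\begin{equation}\label{delta}
\delta(t)=\frac{\sigma\theta}{1+\theta^2t},\qquad
l_1'=c_1+K\delta,\qquad l_2'=c_2-K\delta.
\end{equation}
With $\xi=\rho(r)-l_1(t)$ and $\zeta=\rho(r)-l_2(t)$, set
\begin{equation}\label{barrier}
\phi(r,t):=(1+\delta)\,U(\xi),\qquad \psi(r,t):=\big(V(\xi)-\delta\big)\,q(\zeta).
\end{equation}
When $\sigma=1$ the function $\psi$ takes negative values; this will do no harm.

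\begin{lemma}\label{lem:ineq}
There is $\theta\in(0,1/2)$, depending only on the parameters, such that for both signs
$\sigma$, all initial positions satisfying \eqref{pos}, and all $t\ge0$, the quantities
\[
P:=\phi_t-d\Delta\phi-\gamma\phi(1-\phi-k\psi),\qquad
Q:=\psi_t-\Delta\psi-\psi(1-\psi-h\phi)
\]
satisfy
\begin{equation}\label{PQ}
\sigma P>0\ \text{ for } 0\le r<l_1,\qquad \sigma Q<0\ \text{ for } 0\le r<l_2.
\end{equation}
Moreover,
\begin{equation}\label{stefan}
\sigma\big(l_1'+\mu_1\phi_r(l_1,t)\big)>0,\qquad
\sigma\big(l_2'+\mu_2\psi_r(l_2,t)\big)<0.
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\frac12\min\{c_1,c_2-c_1\}$, which lies in $(0,1)$ by \eqref{cs}, and require
$2K\theta\le a$. Then $l_1$ and $l_2-l_1$ are both at least
$\theta^{-2}+at\ge a/(\theta|\delta|)$. In particular $l_1>2$, so $\xi<0$ exactly when
$r<l_1$, and $\zeta<0$ exactly when $r<l_2$. Write $X\approx Y$ if
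$|X-Y|\le C\theta|\delta|$. Then
\[
\delta^2\approx0,\qquad \delta'\approx0,\qquad \frac1{l_1}\approx0,\qquad
\frac1{l_2-l_1}\approx0.
\]

Two kinds of terms are negligible. First, since $\xi-\zeta=l_2-l_1$, at each point either
$\xi\ge(l_2-l_1)/2$ or $\zeta\le-(l_2-l_1)/2$. Hence \eqref{decay} gives
\begin{equation}\label{cross}
\big(U+(1-V)+V'\big)\big((1-q)+|q'|\big)\approx0\qquad\text{for } r<l_2.
\end{equation}
Second, $|(\rho')^2-1|+|\Delta\rho|\le C/\rho$, so any $C^2$ function $F$ satisfies
\[
|\Delta[F(\rho)]-F''(\rho)|\le C\big(|F'(\rho)|+|F''(\rho)|\big)/\rho .
\]
As $\rho\ge1$, we have $\rho(1+|\xi|)\ge\rho+|\xi|\ge l_1$, and similarly
$\rho(1+|\zeta|)\ge l_2\ge l_1$. Put $W:=V-\delta$. By \eqref{decay} and \eqref{cross},
\begin{align*}
\Delta\phi&\approx(1+\delta)U''&&\text{for } r<l_1,\\
\Delta\psi&\approx V''q+2V'q'+Wq''\approx V''q+Wq''&&\text{for } r<l_2.
\end{align*}

For $r<l_1$, \eqref{cross} gives $\phi\psi\approx\phi W$. Using the equation for $U$, we
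obtain
\begin{align*}
P&\approx(1+\delta)\Big\{-(c_1+K\delta)U'-dU''
-\gamma U\big[1-(1+\delta)U-k(V-\delta)\big]\Big\}\\
&=(1+\delta)\,\delta A\approx\delta A.
\end{align*}

For $r<l_2$, we have $\psi_t\approx-(c_1+K\delta)V'q-(c_2-K\delta)Wq'$. The equations for
$V$ and $q$ then give
\[
Q\approx-K\delta\big(V'q+W|q'|\big)+qS,
\]
where, on expanding in powers of $\delta$,
\begin{align*}
S&:=V(1-V-hU)+W(1-q)-W\big[1-Wq-h(1+\delta)U\big]\\
&\;=V(1-V)(1-q)-\delta\big[(2V-1)q+hU(1-V)\big]+\delta^2(q-hU).
\end{align*}
The first and last terms of the second line are $\approx0$, and
$\delta W|q'|\approx\delta|q'|$ by \eqref{cross}. Therefore $Q\approx-\delta B$.

At the fronts, $-\mu_1U'(0)=c_1$ and $-\mu_2q'(0)=c_2$ yield
\begin{align*}
l_1'+\mu_1\phi_r(l_1,t)&=(K-c_1)\delta,\\
l_2'+\mu_2\psi_r(l_2,t)&=-(K-c_2)\delta+c_2\big(1-V(l_2-l_1)\big)\approx-(K-c_2)\delta.
\end{align*}
Since $\sigma\delta=|\delta|$, all four inequalities follow from \eqref{AB} once
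$C\theta<\min\{\kappa,K-c_2\}$.
\end{proof}

We fix this $\theta$. Because the inequalities are strict, the comparison principle that
we need is elementary. Say that a solution of {\bf(P)} is \emph{$\sigma$-ordered} at time
$t$ if, at that time,
\begin{equation}\label{order}
\begin{aligned}
&\sigma(l_1-s_1)>0,&\qquad &\sigma(\phi-u)>0\ \text{ on } [0,\min\{l_1,s_1\}],\\
&\sigma(s_2-l_2)>0,&&\sigma(v-\psi)>0\ \text{ on } [0,\min\{l_2,s_2\}].
\end{aligned}
\end{equation}
This implies
\begin{equation}\label{weak}
\sigma(\phi-u)\ge0,\qquad \sigma(v-\psi)\ge0\qquad\text{for all } r\ge0.
\end{equation}
Indeed, beyond the intervals in \eqref{order} the function that should be smaller
vanishes and the other is nonnegative. (Note that $\psi\ge0$ when $\sigma=-1$.)

\begin{lemma}\label{lem:cp}
A solution that is $\sigma$-ordered at $t=0$ is $\sigma$-ordered for all $t\ge0$.
\end{lemma}

\begin{proof}
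Condition \eqref{order} is open in $t$. Suppose that it first fails at $t_*>0$. By
continuity, \eqref{weak} holds for $t\le t_*$. All the following statements refer to the
time $t_*$.

If $l_1=s_1$, then $\sigma(l_1'-s_1')\le0$. Also $\sigma(\phi_r-u_r)\le0$ at the common
front, by \eqref{weak}. Thus
$\sigma(l_1'+\mu_1\phi_r)\le\sigma(s_1'+\mu_1u_r)=0$, contrary to \eqref{stefan}. If
$l_2=s_2$, the same reasoning gives
$\sigma(l_2'+\mu_2\psi_r)\ge\sigma(s_2'+\mu_2v_r)=0$, again contrary to \eqref{stefan}.

So the fronts are still strictly ordered. The two remaining inequalities in \eqref{order}
then hold at the right endpoints of their intervals, where the function that should be
smaller vanishes and the other is positive. Hence $\phi=u$ at a point with
$r<\min\{l_1,s_1\}$, or $\psi=v$ at a point with $r<\min\{l_2,s_2\}$. As functions of
$(x,t)$, the two that touch are $C^{2,1}$ near this point, even if $x=0$. By
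\eqref{weak}, at this point we have, respectively,
\begin{align*}
\sigma P&=\sigma(\phi-u)_t-d\,\sigma\Delta(\phi-u)-\gamma ku\,\sigma(v-\psi)\le0,\\
\sigma Q&=-\sigma(v-\psi)_t+\sigma\Delta(v-\psi)+hv\,\sigma(\phi-u)\ge0.
\end{align*}
Either case contradicts \eqref{PQ}.
\end{proof}

To start the comparison with $\sigma=-1$ we need to know that $u$ wins on bounded sets.
This is a familiar fact; compare \cite[Theorem 4.3]{DL2} and \cite[Theorem 3]{W}.

\begin{lemma}\label{lem:loc}
If {\bf(I2)} holds and $s_2(t)\to\infty$, then $(u,v)\to(1,0)$ locally uniformly as
$t\to\infty$.
\end{lemma}

\begin{proof}
Since $s_1(1)>s_1^0$, there is $m\in(0,1-k)$ with $s_1(1)>R^*\sqrt{d/(\gamma m)}$. By
\eqref{ode}, $1-kv\ge m$ for large $t$. Theorem C gives $s_1(t)\to\infty$ and
$\liminf_{t\to\infty}u\ge m$ locally uniformly.

Let $t_n\to\infty$. By interior parabolic estimates, a subsequence of $(u,v)(x,t+t_n)$
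converges locally uniformly to a solution $(\tilde u,\tilde v)$ of the two differential
equations of {\bf(P)} on $\R^N\times\R$, with $m\le\tilde u\le1$ and $0\le\tilde v\le1$.
Put $\alpha=\inf\tilde u$ and $\beta=\sup\tilde v$. Compare $\tilde u$ and $\tilde v$,
respectively, with the solutions of
\[
y'=\gamma y(1-k\beta-y),\quad y(-\tau)=m;\qquad z'=z(1-h\alpha-z),\quad z(-\tau)=1.
\]
Letting $\tau\to\infty$ gives $\alpha\ge1-k\beta$ and $\beta\le\max\{1-h\alpha,0\}$. If
$\beta>0$, then $\beta\le1-h\alpha\le1-\alpha\le k\beta$, which is impossible. So
$\beta=0$ and $\alpha=1$, and every such limit equals $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $M\ge\theta^{-2}$ so large that
\begin{equation}\label{M}
(1+\theta)U(-M)>1+\frac\theta2,\qquad V(-M)<\theta,\qquad V(M)>1-\frac\theta2,
\end{equation}
and set $\eta:=\theta/2$, $L:=2M+2$ and $\Lambda:=K/\theta+2$.

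\smallskip\noindent
{\bf Step 1:} The comparison with $\sigma=1$.

Take $l_1(0)=x_0+2+M$ and $l_2(0)=x_0+L$, so that \eqref{pos} holds. By {\bf(I1)},
$s_1^0<l_1(0)$ and $s_2^0>l_2(0)$. Let $t=0$. For $r\le x_0$ we have $\rho(r)\le x_0+2$,
so $\xi\le-M$, and \eqref{M} gives
\[
\phi>1+\eta\ge u_0,\qquad \psi<0\le v_0.
\]
For $x_0\le r\le l_2(0)$ we have $\psi<1-\theta<v_0$. The solution is therefore
$\sigma$-ordered at $t=0$, and by Lemma~\ref{lem:cp} it remains so. In particular
$s_2(t)\to\infty$.

\smallskip\noindent
{\bf Step 2:} The comparison with $\sigma=-1$.

By Lemma~\ref{lem:loc} and \eqref{ode}, there is a time $t_0$ at which
\begin{equation}\label{t0}
u>1-\theta\ \text{ and }\ v<\theta\ \text{ on } [0,2M],\qquad
v<1+\frac\theta2\ \text{ on } [0,\infty).
\end{equation}
Take $l_1(0)=M$. Then $l_1(0)<s_1(t_0)$, and $\phi(\cdot,0)<1-\theta<u(\cdot,t_0)$ on
$[0,M]$. Considering $r\le2M$ and $r\ge2M$ separately, we see from \eqref{M} and
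\eqref{t0} that
\[
v(r,t_0)<V(\rho(r)-M)+\theta\qquad\text{for all } r\ge0.
\]
As $l_2(0)\to\infty$, the function $\psi(\cdot,0)$ tends to the right-hand side uniformly
on the compact interval $[0,s_2(t_0)]$. So we can fix $l_2(0)>\max\{2M,s_2(t_0)\}$ such
that $v(\cdot,t_0)<\psi(\cdot,0)$ on this interval. By Lemma~\ref{lem:cp}, the solution
with time origin moved to $t_0$ is $\sigma$-ordered at all times.

\smallskip\noindent
{\bf Step 3:} Conclusion.

Mark the functions of Step 1 with $+$, and those of Step 2, evaluated at time $t-t_0$,
with $-$. For $t\ge t_0$ and $r\ge0$ we have shown that
\[
l_1^-<s_1<l_1^+,\qquad l_2^+<s_2<l_2^-,\qquad
\phi^-\le u\le\phi^+,\qquad \psi^+\le v\le\psi^-.
\]
Since $\int_0^t|\delta|=\theta^{-1}\log(1+\theta^2t)$, we have
$|l_i^\pm(t)-c_it|\le(\Lambda-1)\log t$ for $i=1,2$ and large $t$. This proves
\eqref{fronts}. Recall also that $\delta^\pm\to0$. In the region of \eqref{inner} we have
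$\xi^-\le-\log t$ for large $t$, so
\[
u\ge(1-|\delta^-|)\,U(-\log t)\to1,\qquad v\le V(-\log t)+|\delta^-|\to0.
\]
In the region of \eqref{outer} we have $\xi^+\ge\log t$ and $\zeta^+\le-\log t$ for large
$t$, so
\[
v\ge\big(V(\log t)-\delta^+\big)\,q(-\log t)\to1.
\]
Together with \eqref{ode}, these bounds prove \eqref{inner} and \eqref{outer}.
\end{proof}

\begin{rk}{\rm
If one only wants the existence of data with this behavior, as in \cite[Theorem 1]{DW},
then Theorem C and Lemma~\ref{lem:loc} can be omitted. It suffices to choose data that
satisfy both {\bf(I1)} and \eqref{t0}, and to take $t_0=0$.}
\end{rk}

\section{Appendix}

\subsection{Decay of the semi-waves}
We verify \eqref{decay}. Each profile is bounded and solves a linear ODE with constant
coefficients and bounded right-hand side, so its first two derivatives are bounded. Since
the profile has a limit at infinity, its first derivative tends to $0$ there. Thus
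$(U,U',V,V')$ at $-\infty$, $(V,V')$ at $+\infty$ (where $U=0$), and $(q,q')$ at $-\infty$
converge to equilibria of autonomous first order systems. The characteristic polynomials
of the three linearizations are, up to constant factors,
\[
(d\lambda^2+c_1\lambda-\gamma)(\lambda^2+c_1\lambda-(h-1)),\qquad
\lambda^2+c_1\lambda-1,\qquad \lambda^2+c_2\lambda-1.
\]
All their roots are real and nonzero. A solution that converges to a hyperbolic
equilibrium does so exponentially, by the stable manifold theorem
\cite[Chapter 13]{CL}. The equations then give exponential decay of the second
derivatives, and \eqref{decay} follows.

\subsection{Proof of Corollary \ref{cor1}}
The conclusions are weaker than those of Theorem~\ref{thm1}, so it is enough to check
{\bf(I1)}. In case (a) this is immediate.

Condition {\bf(B1)} of \cite{DW} requires that, for some $z_0>0$ and a small
$\varepsilon=\varepsilon_0>0$,
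\[
u_0(r)\le U_\varepsilon(r-z_0),\qquad v_0(r)\ge W_\varepsilon(r-z_0)\qquad
\text{for } r\ge0,
\]
where $U_\varepsilon$ and $W_\varepsilon$ are the comparison functions of that paper. Only
two features of their definitions matter here. First, $U_\varepsilon\le1+\varepsilon$ and
$U_\varepsilon=0$ on $[0,\infty)$. Second, from a point $\xi_1>0$ up to its next zero,
$W_\varepsilon$ solves
\[
w''+s^\varepsilon w'+w(1-w)=0,\qquad w(\xi_1)\in[1-2\varepsilon,1-\varepsilon],\quad
w'(\xi_1)=0,
\]
with some $s^\varepsilon\in(0,2)$.

The first feature gives $s_1^0\le z_0$, and $u_0\le1+\eta$ once $\varepsilon\le\eta$. In
the second, the Cauchy data tend to the equilibrium $(1,0)$ as $\varepsilon\to0$, while
$s^\varepsilon$ stays bounded. By continuous dependence, $W_\varepsilon\ge1-\eta$ on
$[\xi_1,\xi_1+L]$ for all small $\varepsilon$. Hence {\bf(I1)} holds with
$x_0=z_0+\xi_1$. \qed

\end{document}
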